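\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FPdim}{\operatorname{FPdim}}
\renewcommand{\Vec}{\operatorname{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}
\title{Nilpotent fusion categories of bounded coclass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
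A fusion category of dimension $p^n$ and nilpotency class $c$ has coclass $n-c$.
We prove a coclass theorem for all such categories. Up to passing to a subcategory
of bounded index, each of them is an equivariantization, by a group of bounded order,
of a category whose nilpotency class is bounded in terms of $p$ alone. For $p=2$ the
latter category is pointed. The bounds on the index and on the order depend only on $p$ and
the coclass. This carries a central part of the Leedham-Green--Newman theory of finite
$p$-groups over to fusion categories and semisimple Hopf algebras.
\end{abstract}
\maketitle

\section{Introduction}

Fusion categories of prime power dimension are the categorical counterpart of finite
$p$-groups. They include the representation categories of all semisimple Hopf and
quasi-Hopf algebras of dimension $p^n$. Gelaki and Nikshych \cite{GN} attached to a fusion
category an upper central series and a nilpotency class, and observed, using \cite{ENO}, that
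categories of dimension $p^n$ are nilpotent. Drinfeld, Gelaki, Nikshych and Ostrik \cite{DGNO} then
showed that the integral ones are group-theoretical. This describes them by cohomological
data, but does not tell us how the central series governs their structure.

For groups, the strongest results of that kind come from coclass theory. Leedham-Green and
Newman \cite{LN} conjectured that a group of order $p^n$ and class $n-r$ has a normal subgroup of
class at most $2$, abelian if $p=2$, whose index is bounded in terms of $p$ and $r$. This was
proved by Leedham-Green \cite{L} and by Shalev \cite{Sh}; see \cite{LM} for the history.

Our aim is a theorem of this type for fusion categories. Let $h(p)$ be Higman's function, so
that $h(2)=1$ and $h(3)=2$. The main result, Theorem~\ref{main}, says the following.

\smallskip
\noindent
{\em For every prime $p$ and every $r\geq 0$ there is a number $f$ with this property. Any
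fusion category of dimension $p^n$ and nilpotency class at least $n-r$ contains a fusion
subcategory of index at most $f$ of the form $\E^P$, where $|P|\leq f$ and $\E$ has class at most
$2h(p)$. If $p=2$, then $\E$ is pointed.}
\smallskip

No braiding, integrality or fiber functor is assumed. The theorem does not follow by
applying coclass theory to a group $G$ underlying the category, since $G$ may have arbitrarily
large coclass (Example~\ref{large}). The associator has to be used as well
(Example~\ref{needed}). In contrast with the case of groups, the passage to a subcategory cannot
be omitted (Example~\ref{metaplectic}).

The result falls short of an exact analogue of the theorem for groups in two ways. For odd $p$ we
obtain class $2h(p)$, and we do not know whether class $2$ can always be reached. Also, our
proof uses compactness and gives no formula for $f$.

The closest earlier work is that of Gelaki and Naidu \cite{GNa}. They proved that
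$\C(G,\omega,H,\psi)$ is nilpotent exactly when the normal closure of $H$ in $G$ is nilpotent.
Lemma~\ref{two bounds} is a quantitative form of one step in their argument. The change of groups in
Lemma~\ref{change} is due to Naidu \cite{Na}, and the idea of reaching a coclass theorem through an
automorphism with few fixed points is Shalev's \cite{Sh}. We know of no earlier study of coclass
for fusion categories or Hopf algebras.

The paper is arranged as follows.

Section 2 fixes notation and states the results about group-theoretical categories and
$p$-groups that we quote.

In Section 3 we compare the upper central series of $\C(G,\omega,H,\psi)$ with the series of
successive normal closures of $H$ in $G$. Bounded coclass forces $H$ to have bounded coclass
and forces almost every step of that series to have index $p$.

Section 4 contains the main new ingredient. We consider an element $s\in H$ whose centralizer is small
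and whose $p$-th power has few conjugates. Theorem~\ref{propagation} shows that if $s$ has these
properties in a term of the series that lies far enough above $H$, then it has them in $G$.

In Section 5 we apply Theorem~\ref{propagation} twice: first in a Morita equivalent
group, to get far enough above $H$, and then in $G$ itself. This gives Theorem~\ref{small centralizer},
from which we deduce the main theorem and its consequences for Drinfeld centers and Hopf algebras.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic $0$. We fix a prime $p$, and $\log$
of a number means logarithm to base $p$. All bounds are allowed to depend on $p$.

\subsection{Nilpotency class and coclass}
Let $\C$ be a fusion category. Its adjoint subcategory $\C_{ad}$ is generated by the objects
$X\ot X^*$ with $X$ simple. The upper central series is given by $\C^{(0)}=\C$ and
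$\C^{(i+1)}=(\C^{(i)})_{ad}$. The class $c(\C)$ is the least $c$ with $\C^{(c)}=\Vec$.
If $\D\subseteq\C$, then $\D^{(i)}\subseteq\C^{(i)}$ for all $i$. For a nilpotent group $H$,
the class of $\Rep(H)$ is the class $c(H)$ of $H$. These facts are in \cite[Section 4]{GN}.
The {\em index} of $\D$ in $\C$ is $\FPdim(\C)/\FPdim(\D)$.

\begin{definition}
The {\em coclass} of a fusion category $\C$ of dimension $p^n$ is $\cc(\C)=n-c(\C)$.
For a finite $p$-group $H$ we put $\cc(H)=\log|H|-c(H)$.
\end{definition}

Each step of the upper central series has index a positive power of $p$. Hence
$\cc(\C_{ad})\leq\cc(\C)$, and $\C_{ad}$ has index at most $p^{\cc(\C)+1}$ in $\C$.

\subsection{Group-theoretical categories}
Let $G$ be a finite group with a $3$-cocycle $\omega$. Let $H\leq G$, and let $\psi$ be a
$2$-cochain on $H$ with $d\psi=\omega|_H$. The twisted group algebra $k_\psi H$ is an algebra in
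$\Vec_G^\omega$, and $\C(G,\omega,H,\psi)$ is its category of bimodules. This fusion category has
dimension $|G|$. We use the same letters for cochains and for their restrictions.
The first three facts below are from \cite{O}; see also \cite{GNa}.

\begin{enumerate}
\item[(G1)] Every fusion category Morita equivalent to $\Vec_G^\omega$ has the form $\C(G,\omega,H,\psi)$.
\item[(G2)] The simple objects supported on $HgH$ correspond to the irreducible projective representations
$\pi$ of $H\cap gHg^{-1}$ with a certain $2$-cocycle $\alpha_g$. The dimension of such an object is
$|H:H\cap gHg^{-1}|\dim\pi$. The cocycle $\alpha_g$ is an explicit expression in $\omega$ and $\psi$, so
replacing $H$ by a subgroup replaces $\alpha_g$ by its restriction.
\item[(G3)] For $H\leq K\leq G$, the objects supported on $K$ form the subcategory $\C(K,\omega,H,\psi)$.
For $K=H$ this subcategory is equivalent to $\Rep(H)$.
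\item[(G4)] If $A$ is normal in $H$, then $k_\psi H$ is an algebra in $\C(G,\omega,A,\psi)$, and
its category of bimodules there is $\C(G,\omega,H,\psi)$. This algebra is a sum of invertible objects, one supported
on each coset of $A$ in $H$.
\end{enumerate}

For (G4), note that the part of $k_\psi H$ supported on a coset has dimension $1$ as a
$k_\psi A$-bimodule. The multiplication maps between these parts are nonzero, so they are isomorphisms.

The adjoint subcategory of a category of integer dimension is integral \cite[Proposition 8.27]{ENO}.
An integral fusion category of dimension $p^n$ has the form $\C(G,\omega,H,\psi)$ with $|G|=p^n$ \cite{DGNO}.

\subsection{Finite $p$-groups and their limits}
We write $\gamma_i(G)$ for the lower central series of $G$ and $\Phi^e(G)$ for its Frattini series.
A subgroup of index at most $p^e$ contains $\Phi^e(G)$. The {\em rank} of $G$ is the least
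$\rho$ such that every subgroup is generated by $\rho$ elements. It gives the bound $|G:\Phi^e(G)|\leq p^{e\rho}$.

For an element $s$ of a finite $p$-group $G$ put
\[
\beta_G(s)=\max\{\,|C_G(s)|,\ |G:C_G(s^p)|\,\}.
\]
The order of $s$ is at most $\beta_G(s)$, and $\beta$ does not increase on passing to a quotient.
If $s\in K\leq G$, then
\begin{equation}\label{beta}
\beta_K(s)\leq\beta_G(s)\leq|G:K|\,\beta_K(s).
\end{equation}
For a pro-$p$ group we define $\beta_G(s)$ as the supremum over its finite quotients.

\begin{lemma}\label{rank}
There is a nondecreasing function $\rho$ such that a finite $p$-group $G$ has rank at most
$\rho(|C_G(s)|)$ for every $s\in G$.
\end{lemma}
\begin{proof}
Put $b=|C_G(s)|$, and let $A$ be a maximal normal abelian subgroup of $G$. On the elements of order
dividing $p$ in $A$, the element $s$ has at most $\log b$ Jordan blocks, each of size at most $b$.
So $A$ has rank $d\leq b\log b$. The group $G/A$ embeds in $\Aut(A)$, whose $p$-subgroups have
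rank bounded in terms of $d$ \cite[Lemma 5]{R}.
\end{proof}

Let $G_n$ be finite $p$-groups with a bounded number of generators. Fix a nonprincipal
ultrafilter, and let ``almost all $n$'' refer to it. For each $e$ the groups $G_n/\Phi^e(G_n)$
have bounded order, so their ultraproduct is finite. The inverse limit of these ultraproducts is
a pro-$p$ group $G_\infty$, which we call the {\em limit} of the $G_n$.

Every finite continuous quotient of $G_\infty$ is a quotient of $G_n$ for almost all $n$.
A sequence of elements or subgroups of the $G_n$ determines an element or closed subgroup of $G_\infty$.
For subgroups of bounded index, the index and membership are preserved for almost all $n$.

We quote three theorems from group theory.

\begin{theorem}[{\cite{Sh}, \cite[Section 6.3]{LM}}]\label{periodic}
Given $r$, there are $m_0$ and $d_0$ with the following property. For every sufficiently large finite
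$p$-group $H$ of coclass at most $r$ there is $d$, $1\leq d\leq d_0$, such that
\[
|\gamma_i(H):\gamma_{i+1}(H)|\leq p\quad\text{and}\quad\gamma_i(H)^p=\gamma_{i+d}(H)
\qquad\text{for all } i\geq m_0.
\]
\end{theorem}

\begin{theorem}[{\cite[Section 7.4]{LM}}]\label{space}
Let $H$ be an infinite pro-$p$ group whose finite quotients have bounded coclass. Then $H$ has an open normal
subgroup $T\cong\mathbb{Z}_p^d$, and $H$ acts irreducibly on $T\ot\mathbb{Q}_p$ through a nontrivial finite group.
\end{theorem}

\begin{theorem}[{Khukhro, Makarenko; \cite[Theorem 8.1]{Kh}}]\label{khukhro}
Let a finite $p$-group have an automorphism of order $p$ with at most $b$ fixed points. Then it has a subgroup of
class at most $h(p)$ whose index is bounded in terms of $p$ and $b$. Here $h$ is Higman's function, and $h(2)=1$.
\end{theorem}

\section{The upper central series of a group-theoretical category}

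\subsection{The normal closure series}
Let $H$ be a subgroup of a finite $p$-group $G$. Put $K_0=G$, and let $K_{j+1}$ be the normal closure of
$H$ in $K_j$. Since $H\gamma_{j+2}(G)$ is normal in $H\gamma_{j+1}(G)$, induction gives
\begin{equation}\label{inside}
K_j\subseteq H\gamma_{j+1}(G).
\end{equation}
A surjective homomorphism carries this series onto the series of the image of $H$.

\begin{definition}
The {\em length} of the pair $(G,H)$ is the least $m$ with $K_m=H$. Its {\em deficiency} is
\[
\delta(G,H)=\log|G:H|-m=\sum_{j<m}\bigl(\log|K_j:K_{j+1}|-1\bigr).
\]
\end{definition}

By \eqref{inside} we have $m\leq c(G)$. The pair $(K_j,H)$ has length $m-j$ and deficiency at most $\delta(G,H)$.

\begin{lemma}\label{two bounds}
Let $\C=\C(G,\omega,H,\psi)$, where $G$ is a $p$-group, and let $m$ be the length of $(G,H)$.
\begin{enumerate}
\item[(1)] We have $c(\C)\leq m+c(H)$. Equivalently, $\delta(G,H)+\cc(H)\leq\cc(\C)$.
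\item[(2)] For $j\leq m$, the category $\C(K_j,\omega,H,\psi)$ has coclass at most $\cc(\C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X$ is supported on $HgH$, then $X\ot X^*$ is supported on $HgHg^{-1}H\subseteq K_1$.
By induction, $\C^{(j)}\subseteq\C(K_j,\omega,H,\psi)$. For $j=m$ this gives (1), by (G3).
It also shows that $\C(K_j,\omega,H,\psi)$ has class at least $c(\C)-j$. Its dimension is at most $|G|/p^j$, so (2) follows.
\end{proof}

\subsection{Changing the group}
Write $\widehat{A}$ for the character group of an abelian group $A$.

\begin{lemma}\label{change}
Let $A\leq H\leq K$, with $A$ abelian and normal in $K$. Suppose that for every $g\in K$ the cocycle
$\alpha_g$ of {\rm (G2)} restricts to a coboundary on $A$. Then
\[
\C(K,\omega,H,\psi)\cong\C(K',\omega',H',\psi'),
\]
where $K'$ is an extension $1\to\widehat{A}\to K'\to K/A\to1$ with the dual action on $\widehat{A}$,
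and $H'$ maps isomorphically onto $H/A$.
\end{lemma}
\begin{proof}
By (G2), all simple objects of $\C(K,\omega,A,\psi)$ are invertible. So this category is $\Vec_{K'}^{\omega'}$
for some $K'$ and $\omega'$. Taking supports maps $K'$ onto $K/A$. The kernel is the group $\widehat A$ of
simple objects of $\Rep(A)$, with the stated action \cite{Na}. By (G4), the summands of $k_\psi H$ form a subgroup $H'\leq K'$ mapping
isomorphically onto $H/A$. Thus $k_\psi H$ is a twisted group algebra of $H'$ in $\Vec_{K'}^{\omega'}$, and its
bimodules give the equivalence.
\end{proof}

\begin{example}\label{large}
Let $K=H$ be dihedral of order $2^{2j+1}$, $j\geq 1$, with trivial $\omega$ and $\psi$. Let $A$ be the group of rotations
of order dividing $2^j$. Then $K'=(\mathbb{Z}/2^j)^2\rtimes\mathbb{Z}/2$, where $\mathbb{Z}/2$ acts by inversion.
The category $\Rep(H)\cong\C(K',\omega',H',\psi')$ has coclass $1$, while $K'$ has coclass $j+1$.
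\end{example}

The next lemma provides large subgroups to which Lemma~\ref{change} applies.

\begin{lemma}\label{deep}
Given $a$, $b$ and $\rho_0$, there is $b'$ with the following property. Let $H$ be a subgroup of index at most $b$ in a
finite $p$-group $K$. Suppose that $H$ has rank at most $\rho_0$ and order at least $b'$. Then $H$ contains a subgroup
$A$ of order $p^a$ which satisfies the hypotheses of Lemma~\ref{change} for all $\omega$ and $\psi$.
\end{lemma}
\begin{proof}
Let $H_0$ be the intersection of the $K$-conjugates of $H$. Choose $e$ with $p^e\geq(p^a)!$, and put $H_1=\Phi^e(H_0)$.
The subgroup $\Phi^a(H_1)$ is normal in $K$, and its index in $H$ is bounded in terms of $a$, $b$ and $\rho_0$.
If $H$ is large enough, it therefore contains a normal subgroup $A$ of $K$ of order $p^a$.
Since $|\Aut(A)|\leq p^e$, the group $H_1$ centralizes $A$. In particular $A$ is abelian.

Every $\alpha=\alpha_g$ is defined on $H_1$. For $z\in A$, the map $x\mapsto\alpha(z,x)/\alpha(x,z)$ is a character of $H_1$
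of order dividing $p^a$. It is trivial on $\Phi^a(H_1)$, hence on $A$. So $\alpha|_A$ is symmetric, and is a coboundary.
\end{proof}

\section{Elements with small centralizers}

\subsection{Groups of bounded coclass}
We first extract from coclass theory the statement that we need.

\begin{lemma}\label{element}
Given $r$, there is $B$ such that every finite $p$-group $H$ of coclass at most $r$ contains an element $s$ with $\beta_H(s)\leq B$.
\end{lemma}
\begin{proof}
Otherwise there are groups $H_n$ of coclass at most $r$ with $\beta_{H_n}(s)\geq n$ for all $s\in H_n$. They have at most $r+1$ generators and
their orders tend to infinity. So Theorem~\ref{space} applies to their limit $H_\infty$; let $T$ be the subgroup that it provides.
Choose $s\in H_\infty$ whose image in $GL(T\ot\mathbb{Q}_p)$ has order $p$ and is central in the image of $H_\infty$.
By irreducibility, $\nu=1+s+\dots+s^{p-1}$ annihilates $T$.

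Choose $i_0\geq\max(m_0,3d_0)$ with $\gamma_{i_0}(H_\infty)\subseteq T$, where $m_0$ and $d_0$ come from Theorem~\ref{periodic}.
Represent $s$ by a sequence of elements. We now work in $H=H_n$, for almost all $n$, and keep the letter $s$. Write $\gamma_i=\gamma_i(H)$
and $V_i=\gamma_i/\gamma_{i+2d}$. For $i\geq i_0$ the group $V_i$ is abelian, and $\nu$ annihilates $V_i$ when $i_0\leq i<i_0+d$.

Let $i\geq i_0$. Since $[\gamma_i,\gamma_i]\subseteq\gamma_{i+3d}$, the map $x\mapsto x^p$ induces a surjective homomorphism of
$H$-modules $V_i\to V_{i+d}$. Hence $\nu$ annihilates $V_i$ for all $i\geq i_0$. The same map sends
$\gamma_i/\gamma_{i+1}$ onto $\gamma_{i+d}/\gamma_{i+d+1}$. Both groups have order at most $p$, so
\begin{equation}\label{power}
x\in\gamma_i\setminus\gamma_{i+1}\ \text{ and }\ \gamma_{i+d}\neq1\quad\Longrightarrow\quad x^p\in\gamma_{i+d}\setminus\gamma_{i+d+1}.
\end{equation}

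Suppose that $x\in\gamma_i\setminus\gamma_{i+1}$, $i\geq i_0$, commutes with $s$. Applying $\nu$ gives $x^p\in\gamma_{i+2d}$, so
$\gamma_{i+d}=1$ by \eqref{power}. Thus $C_H(s)\cap\gamma_{i_0}$ has order at most $p^d$. Since $|H:\gamma_{i_0}|\leq p^{i_0+r}$, the order of $C_H(s)$ is bounded
independently of $n$. So is the order $p^e$ of $t=s^p$.

The element $t$ acts trivially on each $V_i$, $i\geq i_0$. Let $ty$ be a $\gamma_{i_0}$-conjugate of $t$, with
$y\in\gamma_i\setminus\gamma_{i+1}$ and $i\geq i_0$. Then $(ty)^p\equiv t^py^p$ modulo $\gamma_{i+2d}$.
Repeating this $e$ times and using \eqref{power}, we find that $(ty)^{p^e}\neq1$ unless $\gamma_{i+ed}=1$. As $ty$ has order $p^e$, there are at most $p^{ed}$
possibilities for $y$. So $t$ has boundedly many conjugates in $H$, contrary to the choice of the $H_n$.
\end{proof}

\subsection{An infinite normal closure series}
For pro-$p$ groups, normal closures are taken to be closed. We use the Lie theory of pro-$p$ groups of finite rank as in \cite{DDMS}.
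It is important that the constants in the next proposition do not depend on $\beta_K(s)$.

\begin{proposition}\label{pro-p}
Given $r$ and $B_0$, there are $L$ and $R$ with the following property. Let $K$ be a pro-$p$ group, $H$ a closed subgroup, and $s\in H$.
Suppose that $\beta_H(s)\leq B_0$ and $\beta_K(s)<\infty$. Suppose also that the normal closure series $K_j$ of $H$ in $K$ is strictly
decreasing, with $|K:K_j|\leq p^{j+r}$ for all $j$. Then:
\begin{enumerate}
\item[(1)] if $j\geq L$ and $|K_j:K_{j+1}|=p$, then $C_{K_j}(s)\subseteq K_{j+1}$;
\item[(2)] the element $s^p$ has at most $R$ conjugates in $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $t=s^p$. By Lemma~\ref{rank}, $K$ has finite rank and $H$ has rank at most $\rho(B_0)$.
Let $\hh\subseteq\kk$ be their Lie algebras over $\mathbb{Q}_p$. By \eqref{inside} we have $\bigcap_jK_j=H$. Since $H$ has infinite index, $\hh\neq\kk$.

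The centralizer of $t$ is open and that of $s$ is finite. So $s$ acts on $\kk$ as an automorphism of order $p$ without nonzero fixed vectors.
By \cite{J}, the algebra $\kk$ is nilpotent. Hence $\hh+[\kk,\kk]\neq\kk$. Choose an irreducible quotient $M$ of the $H$-module
$\kk/(\hh+[\kk,\kk])$. The element $s$ has no nonzero fixed vector in $M$.

{\em Step 1: an affine quotient.}
Let $\Lambda$ be the kernel of the action of $K$ on $\kk^{ab}=\kk/[\kk,\kk]$. It contains an open normal uniform subgroup $U$ of $K$.
The logarithm gives a homomorphism $U\to\kk^{ab}$, with kernel $U_0$ say. The group $U/U_0$ is central in $\Lambda/U_0$, of finite index $q$.
So the transfer $x\mapsto x^q$ is a homomorphism $\Lambda/U_0\to U/U_0$. Following it by the logarithm and by the projection to $M$, we get an
$H$-equivariant homomorphism $\varphi:\Lambda\to M$. It vanishes on $H\cap\Lambda$, and it maps every open subgroup onto a lattice in $M$.

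Let $Q$ be the finite image of $H$ in $GL(M)$. The formula $\theta(xh)=(\varphi(x),\bar h)$, for $x\in\Lambda$ and $h\in H$, defines a homomorphism
\[
\theta:\Lambda H\to M\rtimes Q,\qquad\theta(H)=Q.
\]
Put $j_0=\log|K:\Lambda|$. For $j\geq j_0$ we have $K_j\subseteq\Lambda H$ by \eqref{inside}. Hence $\theta(K_j)=W_j\rtimes Q$ for a lattice $W_j$.
Taking the normal closure of $Q$ gives $W_{j+1}=[W_j,Q]$. This is a proper sublattice of $W_j$, because $Q$ is a $p$-group.
With $N_j=K_j\cap\ker\theta$ we have
\begin{equation}\label{indices}
|K_j:K_{j+1}|=|W_j:W_{j+1}|\cdot|N_j:N_{j+1}|\geq p\,|N_j:N_{j+1}|.
\end{equation}
It follows that $\prod_{j\geq j_0}|N_j:N_{j+1}|\leq p^r$. Putting $N=N_{j_0}$, we obtain
\begin{equation}\label{kernel}
|N:N\cap H|\leq p^r.
\end{equation}
In particular $\dim\kk\leq\dim M+\rho(B_0)$.

{\em Step 2: a bound for $j_0$.}
Let $A$ be a maximal normal abelian subgroup of $Q$. If $s$ did not centralize $A$, it would move some character of $A$ that occurs in
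$M\ot\overline{\mathbb{Q}}_p$. It would then permute $p$ weight spaces cyclically. As $s^p$ acts trivially, $s$ would have a nonzero fixed vector, which is false.
So $|A|\leq B_0$. Since $A$ is its own centralizer, $|Q|\leq B_0\cdot B_0!$. Since $M$ is irreducible, $\dim M\leq|Q|$.

Thus $\dim\kk\leq D$, where $D$ depends only on $B_0$. The finite group $K/\Lambda$ acts faithfully on a lattice of rank at most $D$, and hence
faithfully on its reduction modulo $p^2$. Therefore $j_0\leq L:=2D^2$.

{\em Step 3: proof of {\rm (1)}.}
Let $g\in K_j$ commute with $s$. The translation part of $\theta(g)$ is fixed by $s$, so it is zero. Hence $g\in HN_j$.
If $|K_j:K_{j+1}|=p$, then $N_j=N_{j+1}$ by \eqref{indices}. So $g\in K_{j+1}$.

{\em Step 4: proof of {\rm (2)}.}
The element $t$ acts trivially on $M$, so $t\in N$. By \eqref{kernel}, the group $N$ has rank at most $\rho_1=\rho(B_0)+r$, and
$|N:C_N(t)|\leq p^rB_0$. Choose $e$ with $p^e\geq p^rB_0$. Then $t$ centralizes $\Phi^e(N)$, which is normal in $K_{j_0}$.
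So all $K_{j_0}$-conjugates of $t$ lie in $Y=C_N(\Phi^e(N))$.

The subgroup $Z=Y\cap\Phi^e(N)$ is central in $Y$, of index at most $p^{e\rho_1}$. Two conjugates of $t$ in the same coset of $Z$ differ by an element
of $Z$ whose order divides that of $t$. There are at most $B_0^{\rho_1}$ such elements. So we may take $R=p^{L+r+e\rho_1}B_0^{\rho_1}$.
\end{proof}

\subsection{Propagation along a finite series}

\begin{lemma}\label{local}
Given $r$ and $B_0$, let $L$ and $R$ be as in Proposition~\ref{pro-p}. For every $B$ there is $\ell>L$ with the following property.
Let $(K,H)$ be a pair of finite $p$-groups of deficiency at most $r$ and length at least $\ell$. Let $s\in H$ satisfy $\beta_H(s)\leq B_0$ and
$\beta_K(s)\leq B$. Then:
\begin{enumerate}
\item[(1)] if $|K_L:K_{L+1}|=p$, then $C_{K_L}(s)\subseteq K_{L+1}$;
\item[(2)] $|K:C_K(s^p)|\leq R\,B_0^{\rho(|C_K(s)|)}$.
\end{enumerate}
\end{lemma}
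\begin{proof}
Take a sequence of triples $(K,H,s)$ that satisfy the hypotheses and whose lengths tend to infinity. It suffices to prove (1) and (2) for almost all of them.

The groups $K$ have bounded rank, so the limit triple exists. It inherits the bounds on $\beta$. For each $j$ the subgroups $K_j$ have index at most $p^{j+r}$.
Their limit is the $j$-th term of the normal closure series of the limit pair, and has the same index. So Proposition~\ref{pro-p} applies to the limit.
Elements violating (1) for almost all triples would give an element violating Proposition~\ref{pro-p}(1). This proves (1).

For (2), put $t=s^p$ and choose $e$ with $p^e\geq B$. Then $\Phi^e(K)$ centralizes every conjugate of $t$.
For almost all triples, the image of $t$ in $K/\Phi^e(K)$ has at most $R$ conjugates. Let $S$ be the normal closure of $t$ in $K$.
Two conjugates of $t$ with the same image differ by an element of the central subgroup $S\cap\Phi^e(K)$ of $S$. The order of this element
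divides that of $t$, which is at most $B_0$. By Lemma~\ref{rank} there are at most $B_0^{\rho(|C_K(s)|)}$ such elements.
\end{proof}

\begin{theorem}\label{propagation}
Given $r$ and $B$, there are $\ell$ and $B'$ with the following property. Let $(G,H)$ be a pair of finite $p$-groups of length $m$ and deficiency at most $r$,
and let $s\in H$. If $\beta_{K_i}(s)\leq B$ for some $i\leq m-\ell$, then $\beta_G(s)\leq B'$.
\end{theorem}
\begin{proof}
We have $\beta_H(s)\leq B$ by \eqref{beta}. Take $L$ and $R$ from Proposition~\ref{pro-p} with $B_0=B$, and put
\[
B_1=Bp^{L+2r},\qquad B'=\max\{B_1,\,RB^{\rho(B_1)}\},\qquad B^*=B'p^{L+r+1}.
\]
Let $\ell$ be the number given by Lemma~\ref{local} for the bound $B^*$.

Call the step $j$ {\em regular} if $j\geq L$ and $|K_j:K_{j+1}|=p$. The product of the indices of all the other steps is at most $p^{L+2r}$.
We prove two statements by descending induction on $j<i$: we have $\beta_{K_j}(s)\leq B'$, and $C_{K_j}(s)=C_{K_{j+1}}(s)$ if the step $j$ is regular.

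We know that $\beta_{K_{j+1}}(s)\leq B'$. By \eqref{beta}, $\beta_{K_a}(s)\leq B^*$ whenever $\max(0,j-L)\leq a\leq j$.
So Lemma~\ref{local} applies to each of the pairs $(K_a,H)$. If the step $j$ is regular, part (1) with $a=j-L$ gives
$C_{K_j}(s)=C_{K_{j+1}}(s)$. Thus, between $K_i$ and $K_j$, the centralizer of $s$ grows only at steps that are not regular. Hence
$|C_{K_j}(s)|\leq B_1$. Part (2) with $a=j$ now gives $|K_j:C_{K_j}(s^p)|\leq B'$. This completes the induction.
\end{proof}

\section{The structure of fusion categories of bounded coclass}

In this section {\em bounded} means bounded in terms of $p$ and $r$.

\subsection{The underlying group}

\begin{theorem}\label{small centralizer}
Let $G$ be a finite $p$-group, and suppose that $\C(G,\omega,H,\psi)$ has coclass at most $r$. Then $G$ contains an element $s$
with $\beta_G(s)$ bounded. Moreover, $G$ has bounded rank, and has a normal subgroup $N$ of bounded index and of class at most $h(p)$
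that centralizes $s^p$.
\end{theorem}
\begin{proof}
By Lemma~\ref{two bounds}, $\delta(G,H)\leq r$ and $\cc(H)\leq r$. Lemma~\ref{element} gives $s\in H$ with $\beta_H(s)\leq B_0$,
where $B_0$ is bounded. Put $t=s^p$. We choose the remaining constants in the following order. Let $\ell_1$ and $B_1$ be the numbers
given by Theorem~\ref{propagation} for $r$ and $B_0^2$. Put
\[
B_2=B_1B_0^{1+\rho(B_0)}.
\]
Let $\ell_2$ and $B_3$ be the numbers given by Theorem~\ref{propagation} for $r$ and $B_2$.

Let $m$ be the length of $(G,H)$. If $m<\ell_2$, then $|G:H|$ is bounded, and so is $\beta_G(s)$ by \eqref{beta}.
Assume that $m\geq\ell_2$, and put $K=K_{m-\ell_2}$. Then $|K:H|\leq p^{\ell_2+r}$.

We wish to apply Lemma~\ref{deep} to $H\leq K$ with $a=\ell_1+r$. If $H$ is too small for this, then $|H|$ is bounded. In that case
$c(G)\geq m\geq\log|G:H|-r$, so $G$ has bounded coclass, and Lemma~\ref{element} provides the required element of $G$.

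Otherwise we obtain a subgroup $A$ of order $p^{\ell_1+r}$, and Lemma~\ref{change} gives
\[
\C(K,\omega,H,\psi)\cong\C(K',\omega',H',\psi').
\]
This category has coclass at most $r$ by Lemma~\ref{two bounds}(2). Applying Lemma~\ref{two bounds}(1) to its second description gives $\delta(K',H')\leq r$.
Since $|K':H'|=|A|\,|K:H|$, the pair $(K',H')$ has length at least $\ell_1+\ell_2$.

Let $s'\in H'$ be the element over $sA$. The normal closure series $K'_j$ of $H'$ maps onto that of $H/A$ in $K/A$. Hence
$K'_{\ell_2}\subseteq\widehat{A}\rtimes H'$. An automorphism of a finite abelian group has as many fixed points as its dual. So
\[
|C_{\widehat A}(s')|=|C_A(s)|\leq B_0,\qquad|\widehat A:C_{\widehat A}(s'^p)|=|A:C_A(t)|\leq B_0.
\]
As $\beta_{H'}(s')\leq B_0$, we get $\beta_{\widehat A\rtimes H'}(s')\leq B_0^2$, and therefore $\beta_{K'_{\ell_2}}(s')\leq B_0^2$.
Theorem~\ref{propagation} now gives $\beta_{K'}(s')\leq B_1$. Passing to the quotient, $\beta_{K/A}(sA)\leq B_1$.

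We return to $K$. First, $|C_K(s)|\leq|C_{K/A}(sA)|\,|C_A(s)|\leq B_1B_0$. Next, let $t_1$ and $t_1u$, with $u\in A$, be two conjugates of $t$ in $K$,
and let $q\leq B_0$ be their order. The equation $(t_1u)^q=1$ implies $u^q\in[A,t_1]$. The group $[A,t_1]$ has order $|A:C_A(t)|\leq B_0$, and $A$ has rank at most $\rho(B_0)$.
So for a given $t_1$ there are at most $B_0^{1+\rho(B_0)}$ possibilities for $u$. Altogether $\beta_K(s)\leq B_2$.
A second application of Theorem~\ref{propagation}, this time to $(G,H)$, gives $\beta_G(s)\leq B_3$.

In every case we have found $s\in G$ with $\beta_G(s)$ bounded. The rank of $G$ is bounded by Lemma~\ref{rank}.
Let $G_1$ be the centralizer of the conjugacy class of $s^p$. It is a normal subgroup of bounded index, and $s$ acts on it as an automorphism
of order dividing $p$ with boundedly many fixed points. If this automorphism is trivial, then $G_1$ has bounded order and we take $N=1$. Otherwise we take for
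$N$ the normal core in $G$ of the subgroup given by Theorem~\ref{khukhro}.
\end{proof}

\begin{example}\label{needed}
The two bounds in Lemma~\ref{two bounds}(1) do not suffice for Theorem~\ref{small centralizer}. Let $p=2$, let $V=\mathbb{Z}_2[i]/2^j$, and put $u=(3+4i)/5$.
Let $H\leq\Aut(V)$ be generated by complex conjugation and the multiplications by $i$ and $u$. Put $G=V\rtimes H$.
The normal closure series consists of the groups $(1-i)^aV\rtimes H$, so $\delta(G,H)=0$. The cyclic group $\langle u\rangle$ has index at most $8$ in $H$
and is inverted by conjugation, so $\cc(H)\leq3$.

A subgroup of index $2^a$ in $G$ contains $u^{2^a}\in H$ and $2^a\in V$. As $u$ has infinite order in $\mathbb{Z}_2[i]^\times$, these elements do not commute when $j$ is large.
So the groups $G$ have no abelian subgroups of bounded index. By Theorem~\ref{small centralizer}, the coclass of $\C(G,\omega,H,\psi)$ tends to infinity with $j$,
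however $\omega$ and $\psi$ are chosen.
\end{example}

\subsection{The coclass theorem}

\begin{theorem}\label{main}
For every prime $p$ and every $r\geq0$ there is a number $f$ with the following property. Every fusion category $\C$ of Frobenius-Perron dimension $p^n$ and
coclass at most $r$ contains a fusion subcategory $\D$ of index at most $f$ such that
\[
\D\cong\E^P.
\]
Here $P$ is a $p$-group of order at most $f$, acting on a fusion category $\E$ of nilpotency class at most $2h(p)$. If $p=2$, then $\E$ can be chosen pointed.
\end{theorem}
\begin{proof}
Replacing $\C$ by $\C_{ad}$, we may assume that $\C=\C(G,\omega,H,\psi)$ for a $p$-group $G$. Take $s$ and $N$ from Theorem~\ref{small centralizer}, and put
\[
\D=\C(HN,\omega,H,\psi),\qquad\E=\C(N,\omega,H\cap N,\psi),\qquad P=HN/N.
\]
The index of $\D$ and the order of $P$ are at most $|G:N|$. The length of $(N,H\cap N)$ and the class of $H\cap N$ are both at most $h(p)$.
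So $c(\E)\leq2h(p)$ by Lemma~\ref{two bounds}(1).

The category $\widetilde\E=\C(HN,\omega,H\cap N,\psi)$ is graded by $P$, with trivial component $\E$. By (G4), $k_\psi H$ is an algebra in $\widetilde\E$ with one invertible
summand in each degree. Its multiplication makes these summands into a tensor functor $\Vec_P\to\widetilde\E$ that splits the grading. Thus $\widetilde\E$ is a crossed product
$\E\rtimes P$, and $k_\psi H$ is the group algebra of $P$ in it. The category of bimodules over this algebra is $\D$ by (G4), and is $\E^P$ by \cite[Proposition 3.2]{Ni}.

Now let $p=2$. Then $N$ is abelian and $s^2$ centralizes it. For $x\in N$ the product $x\cdot sxs^{-1}$ lies in $C_N(s)$. Hence $s$ inverts $N^q$, where $q=|C_N(s)|$.
The alternation of $\omega$ is a trilinear form $N^3\to k^\times$. It depends only on the class of $\omega|_N$, so it is invariant under $s$.
On $N^q$ it therefore equals its own inverse, and on $N^{2q}$ it is trivial.

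Since $G$ has bounded rank, we may replace $N$ by $N^{2q}$ in the construction above. Then the center of $\Vec_N^\omega$ is pointed \cite[Corollary 3.6]{GMN}.
This center is also $\Z(\E)$. As the forgetful functor $\Z(\E)\to\E$ is surjective, $\E$ is pointed.
\end{proof}

\begin{example}\label{metaplectic}
Let $j\geq2$, and let $\C$ be the modular category of $\mathfrak{so}(2^{j+1})$ at level $2$. It has dimension $2^{j+3}$ and has simple objects of dimension $2^{j/2}$.
It also contains a subcategory with the fusion rules of the dihedral group of order $2^{j+2}$ \cite{NR}. So $\cc(\C)\leq2$.
The simple objects of an equivariantization of a pointed category by $P$ have dimension at most $|P|$. Hence one cannot always take $\D=\C$ in Theorem~\ref{main}.
\end{example}

\begin{corollary}
Let $\C$ be an integral fusion category of dimension $p^n$ and coclass at most $r$.
\begin{enumerate}
\item[(1)] Every group $G$ such that $\C$ is Morita equivalent to some $\Vec_G^\omega$ has bounded rank and bounded derived length.
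\item[(2)] The center $\Z(\C)$ has a simple object $X$ with $\FPdim(\C)/\FPdim(X)$ bounded.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from (G1) and Theorem~\ref{small centralizer}. For (2), we have $\Z(\C)\cong\Z(\Vec_G^\omega)$. A simple object supported on the conjugacy class of $s$
has dimension at least $|G:C_G(s)|$.
\end{proof}

The nilpotency class of a semisimple Hopf algebra is that of its representation category. By \cite[Section 3]{GN}, it is the number of successive quotients by
the maximal central Hopf subalgebra that are needed to reach $k$.

\begin{corollary}
Given $r$, there is $f$ with the following property. Every semisimple Hopf algebra of dimension $2^n$ and nilpotency class at least $n-r$ has a quotient Hopf algebra
of dimension at least $2^n/f$ whose irreducible representations all have dimension at most $f$.
\end{corollary}
\begin{proof}
The subcategory $\D$ of Theorem~\ref{main} is the representation category of a quotient Hopf algebra. Its simple objects have dimension at most $|P|$.
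\end{proof}

\end{document}
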